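\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\vol}{vol}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title{Balanced metrics of non-pluripolar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
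We prove that Donaldson's $\mu$-balanced metrics on a big line bundle converge
to the solution of the complex Monge-Amp\`ere equation $\MA(\f)=\mu$ for every
non-pluripolar probability measure $\mu$ (its energy may be infinite). When the
line bundle is ample, the convergence holds in capacity and in the energy of
every doubling weight for which the solution has finite energy. In dimension at
least two, convergence fails for a generic measure that merely vanishes on
proper analytic subsets.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex projective manifold of dimension $n$ and let $L$
be a big line bundle on $X$. We fix a smooth Hermitian metric $|\cdot|$ on $L$,
with curvature form $\theta\in c_1(L)$, and we write
$dd^c=\frac{i}{2\pi}\partial\bar\partial$. For $u$ in the set $PSH(X,\theta)$
of $\theta$-plurisubharmonic ($\theta$-psh) functions, we let
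$$
\MA(u):=\vol(L)^{-1}\langle(\theta+dd^cu)^n\rangle
$$
denote the normalized non-pluripolar Monge-Amp\`ere measure. Its mass is at most
$1$, and $\mE(X,\theta)$ is the class of functions for which it equals $1$. A
measure is \emph{non-pluripolar} if it vanishes on pluripolar sets. For every
non-pluripolar probability measure $\mu$ there is a unique function
$\f_\mu\in\mE(X,\theta)$ such that
\begin{equation}\label{MA}
\MA(\f_\mu)=\mu,\qquad \sup_X\f_\mu=0 .
\end{equation}
This extension of Yau's theorem \cite{Y} is due to V.~Guedj and A.~Zeriahi
\cite{GZ1} and S.~Dinew \cite{Di} in K\"ahler classes. It was proved in
\cite{BEGZ} for big classes.

In \cite{Do2}, S.~Donaldson proposed a finite dimensional approximation of
(\ref{MA}). Take $k$ so large that $N=N_k:=\dim H^0(X,kL)>0$. To an inner product
$H$ on $H^0(X,kL)$, with orthonormal basis $(s_j)$, one attaches the
$\theta$-psh function
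$$
\FS(H):=\frac1k\log\Big(\frac1N\sum_{j=1}^N|s_j|^2\Big).
$$
Let $\mu$ be a probability measure which does not charge the base locus of $kL$.
Then $H$ is called \emph{$\mu$-balanced} if
$$
\|s\|_H^2=\int_X|s|^2e^{-k\FS(H)}\,d\mu,\qquad \forall s\in H^0(X,kL).
$$
If $\mu$ vanishes on proper analytic subsets, such an inner product exists and is
unique up to a scalar (cf.\ \cite{BLY}, \cite{Do2} and section 2). We let $H_k$
denote the one for which
$$
\f_k:=\FS(H_k)\quad\text{satisfies}\quad\sup_X\f_k=0,
$$
and we call $\f_k$ the \emph{balanced potential} of $\mu$ at level $k$.

The problem is to decide for which measures the balanced potentials converge to
$\f_\mu$. Convergence was suggested in \cite{Do2}. For $L$ ample and $\mu$ a smooth
volume form, J.~Keller \cite{Ke} deduced it from the work of X.~Wang \cite{Wa}.
The most general result we know of is due to R.~Berman, S.~Boucksom, V.~Guedj and
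A.~Zeriahi \cite[Theorem B]{BBGZ}: convergence holds if $L$ is ample and $\mu$ has
\emph{finite energy}, i.e.\ $\f_\mu\in L^1(\mu)$. They show that $(\f_k)$ is a
maximizing sequence for a functional whose supremum is the energy of $\mu$, so
the hypothesis is built into the method. It excludes even simple integrable
densities, such as those behaving like $|z|^{-2}(-\log|z|)^{-3/2}$ near a point
of a curve. We remove both restrictions.

\begin{thmA}
Let $L$ be big and let $\mu$ be any non-pluripolar probability measure on $X$.
Then $\f_k\to\f_\mu$ in $L^1(X)$.
\end{thmA}

Thus Donaldson's approximation converges whenever (\ref{MA}) has a solution. The
proof, given in section 3, does not use the energy. It rests on a comparison
principle between the balanced potentials of two unrelated measures, which we
establish in section 2.

In sections 4 and 5, we assume that $L$ is ample and that $\theta=\om$ is a
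K\"ahler form, and we study the strength of the convergence. A \emph{weight} is a
continuous increasing unbounded function $\chi:\R^+\to\R^+$ such that $\chi(0)=0$
and $\chi(2t)\le D\chi(t)$ for some constant $D$. Following \cite{GZ1}, up to a
change of sign, we set
$$
E_\chi(u):=\int_X\chi(|u|)\MA(u),\qquad
\mE_\chi(X,\om):=\{u\in\mE(X,\om)\,;\ E_\chi(u)<+\infty\}.
$$

\begin{thmB}
Let $L$ be ample and let $\mu$ be a non-pluripolar probability measure. Then
$\f_k\to\f_\mu$ in capacity and $\MA(\f_k)\to\mu$ weakly. Moreover, for any
weight $\chi$, we have $\f_\mu\in\mE_\chi(X,\om)$ if and only if
$\limsup_kE_\chi(\f_k)<+\infty$, and in this case
$$
\int_X\chi(|\f_k-\f_\mu|)\,\big(\MA(\f_k)+\MA(\f_\mu)\big)\longrightarrow0 .
$$
\end{thmB}

When $\chi(t)=t^p$, $p\ge1$, the last property is convergence for the distance
$d_p$ of T.~Darvas \cite{Da}. For measures of finite energy, the case $p=1$ and
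the convergence in capacity can be extracted from \cite{BBGZ}.

Balanced potentials exist for many measures which charge pluripolar sets, and one
might hope that they still produce a canonical weak solution. In section 6 we
show that this is not the case. Let $\mP$ be the compact metrizable space of
probability measures on $X$, with the weak topology.

\begin{thmC}
Let $L$ be ample and $n\ge2$. There is a dense $G_\delta$ subset of $\mP$ whose
elements $\mu$ vanish on proper analytic subsets and have the following
properties. The sequence $(\f_k)$ does not converge in $L^1(X)$, and for every
$\nu\in\mP$ the measure
$$
\frac1{n!}\,\mu+\Big(1-\frac1{n!}\Big)\nu
$$
is a cluster point of $(\MA(\f_k))$.
\end{thmC}

\section{Balanced inner products}

In this section the level $k$ is fixed, and all measures are probability measures
which do not charge the base locus of $kL$.

Let $G$ and $H$ be two inner products on $H^0(X,kL)$. There are a $G$-orthonormal
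basis $(t_j)$ and real numbers $\la_j$ such that the sections
$s_j=e^{k\la_j/2}t_j$ form an $H$-orthonormal basis. We call the $\la_j$ the
\emph{exponents} of $H$ relative to $G$. Put $u=\FS(H)$, $v=\FS(G)$ and, outside
the base locus,
$$
p_j:=\frac1N|s_j|^2e^{-ku},\qquad q_j:=\frac1N|t_j|^2e^{-kv}.
$$
Then
\begin{equation}\label{pq}
\sum_jp_j=\sum_jq_j=1,\qquad p_j=e^{k(\la_j-u+v)}q_j .
\end{equation}
The geodesic from $G$ to $H$ is the path $(G^\tau)_{\tau\in\R}$ of inner products
for which $(e^{k\tau\la_j/2}t_j)$ is orthonormal.

Fix a reference inner product $H^{\rm ref}$ and consider the functional
$$
F_\mu(H):=\int_X\big(\FS(H)-\FS(H^{\rm ref})\big)d\mu
+\frac1{kN}\log\det(H/H^{\rm ref}).
$$
It is continuous, the integrand being bounded, and it is invariant under scaling.
The following lemma goes back to \cite{BLY} and \cite{Do2}. We recall the proof
since our measures are more general.

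\begin{lem}\label{exist}
The functional $F_\mu$ is convex along geodesics, and its minimizers are exactly
the $\mu$-balanced inner products. If $\mu$ is not carried by a proper analytic
subset, there is at most one minimizer up to a scalar. If $\mu$ vanishes on proper
analytic subsets, there is one.
\end{lem}

\begin{proof}
Along a geodesic issuing from $G$ we have
$$
F_\mu(G^\tau)=F_\mu(G)+\frac1k\int_X\log\Big(\sum_jq_je^{k\tau\la_j}\Big)d\mu
-\frac\tau N\sum_j\la_j .
$$
This is convex in $\tau$, with derivative $\sum_j\la_j(\int q_jd\mu-1/N)$ at
$\tau=0$. Hence $G$ is a minimizer if and only if $\int|t|^2e^{-kv}d\mu=1$ for
every $G$-unit vector $t$, i.e.\ if and only if $G$ is balanced.

Suppose that the $\la_j$ are not all equal. The integrand is strictly convex in
$\tau$ at the points where no $t_j$ vanishes, which gives the uniqueness. If $\mu$
vanishes on proper analytic subsets, the slope at $\tau=+\infty$ is
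$\max_j\la_j-N^{-1}\sum_j\la_j>0$. The sublevel sets of $F_\mu$ in
$\{\det(H/H^{\rm ref})=1\}$ are then closed, geodesically convex and contain no
geodesic ray. They are therefore compact.
\end{proof}

The next estimate is the main tool of the paper.

\begin{lem}\label{count}
Assume that $H$ is $\mu$-balanced and let $G$ be arbitrary. Then for all
$t\in\R$ and $\ep>0$,
$$
\frac1N\#\{j\,;\ \la_j\le t\}\le\mu(u-v<t+\ep)+e^{-k\ep}.
$$
\end{lem}

\begin{proof}
Let $J=\{j\,;\ \la_j\le t\}$. Since $H$ is balanced,
$\#J/N=\int_X\sum_{j\in J}p_j\,d\mu$. By (\ref{pq}), the integrand is at most $1$
everywhere and at most $e^{-k\ep}$ on $\{u-v\ge t+\ep\}$.
\end{proof}

\begin{cor}\label{comp}
If $H$ is $\mu$-balanced and $G$ is $\nu$-balanced, then for all $\ep>0$,
$$
\mu(u\ge v+2\ep)\le\nu(u>v)+2e^{-k\ep}.
$$
\end{cor}

\begin{proof}
Lemma \ref{count} with $t=\ep$ yields
$\mu(u\ge v+2\ep)\le N^{-1}\#\{\la_j>\ep\}+e^{-k\ep}$. The exponents of $G$
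relative to $H$ are the $-\la_j$. So the same lemma, applied to $G$ with $t=-\ep$,
yields $N^{-1}\#\{\la_j\ge\ep\}\le\nu(v<u)+e^{-k\ep}$.
\end{proof}

B.~Berndtsson \cite{Bern} has proved a comparison principle for the Bergman
measures of two weights over one reference measure, on the set where one weight
exceeds the other. In Corollary \ref{comp} the two measures may be mutually
singular, and the sets are defined by the Bergman kernels themselves.

\section{Convergence of the potentials}

We first recall the results that we need. Fix a K\"ahler form $\om\ge\theta$. The
Monge-Amp\`ere capacity of a Borel set $E\subset X$ is
$$
\Capa(E):=\Big(\int_X\om^n\Big)^{-1}\sup\Big\{\int_E(\om+dd^c\rho)^n\,;\
\rho\in PSH(X,\om),\ -1\le\rho\le0\Big\}.
$$
A sequence $(u_j)$ converges to $u$ in capacity if $\Capa(|u_j-u|>\ep)\to0$ for
all $\ep>0$. Functions in $PSH(X,\theta)$ are quasi-continuous, and a sequence of
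such functions which decreases to $u\in PSH(X,\theta)$ converges in capacity (see
\cite{BT}, \cite{GZ2}).

For $f\in C(X)$, let $P(f)$ be the largest $\theta$-psh function lying below $f$,
and put $V_\theta:=P(0)$. The operator $\MA$ is local in the plurifine topology,
and every $\theta$-psh function $u\ge V_\theta-C$ belongs to $\mE(X,\theta)$.
Moreover the comparison principle
$$
\MA(v)(u<v)\le\MA(u)(u<v)
$$
holds for all $u,v\in\mE(X,\theta)$ (see \cite{BEGZ}).

If $u_j\to u$ in capacity, all these functions being $\theta$-psh, then
$\liminf_j\int g\MA(u_j)\ge\int g\MA(u)$ for every bounded quasi-continuous
function $g\ge0$ \cite[Theorem 2.3]{DDL}. Assume in addition that
$u_j,u\in\mE(X,\theta)$. Then $\MA(u_j)\to\MA(u)$ weakly, and
\begin{equation}\label{usc}
\limsup_j\MA(u_j)(\eta\le0)\le\MA(u)(\eta\le0)
\end{equation}
for every bounded quasi-continuous function $\eta$. To get (\ref{usc}), take
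$g=\min(m\eta^+,1)$, let $m\to+\infty$ and pass to the complements.

Finally, let $dV$ be a smooth volume form of mass $1$. Given $f\in C(X)$, put
\begin{equation}\label{berg}
\|s\|^2_{G_k}:=\int_X|s|^2e^{-kf}dV,\qquad v_k:=\FS(G_k),\qquad
\beta_k:=e^{k(v_k-f)}dV .
\end{equation}
Then $\beta_k$ is a probability measure, and $G_k$ is $\beta_k$-balanced by
construction. The mean value inequality gives $\limsup_k\sup_X(v_k-f)\le0$, and
\begin{equation}\label{bbw}
\beta_k\longrightarrow\MA(P(f))\quad\text{weakly}
\end{equation}
by \cite[Theorem B]{BBW} (see \cite{Ber} when $f$ is smooth).

The following lemma is a variant of a result of U.~Cegrell \cite{Ce}.

\begin{lem}\label{meas}
Let $\mu$ be a finite non-pluripolar measure and let $u_j,u\in PSH(X,\theta)$. If
$u_j\to u$ in $L^1(X)$, then $u_j\to u$ in $\mu$-measure.
\end{lem}

\begin{proof}
Since $u$ is finite $\mu$-a.e., we may replace $u_j$ and $u$ by their maxima with
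a constant. So we assume that they are $\om$-psh and uniformly bounded. Recall
that if $\om$-psh functions $w_j$ converge to $u$ in $L^1(X)$, then
$\limsup_jw_j\le u$, with equality outside a pluripolar set \cite{BT}.

Let $g$ be a weak cluster point of $(u_j)$ in $L^2(\mu)$. By Mazur's lemma there
are convex combinations $w_j$ of the $u_l$, $l\ge j$, which converge to $g$
$\mu$-a.e. They also converge to $u$ in $L^1(X)$, hence $g=u$ $\mu$-a.e.
Therefore $\int(u_j-u)d\mu\to0$. Since $\int(u_j-u)^+d\mu\to0$ by dominated
convergence, we get $u_j\to u$ in $L^1(\mu)$.
\end{proof}

In the next two statements, $\mu$ is a probability measure vanishing on proper
analytic subsets, $\f$ is a cluster point in $L^1(X)$ of its balanced potentials,
and $\mu'$ is a positive non-pluripolar measure with $\mu'\le\mu$. Note that
$\f\in PSH(X,\theta)$ and $\sup_X\f=0$, so that $\f\le V_\theta$.

\begin{pro}\label{test}
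For every $f\in C(X)$,
$$
\mu'(\f>f)\le\MA(P(f))(\f\ge f).
$$
\end{pro}

\begin{proof}
We work along a subsequence for which $\f_k\to\f$, with the notation
(\ref{berg}). Fix $\ep>0$. For $k$ large we have $v_k\le f+\ep$, and clearly
$\beta_k(v_k<f-\ep)\le e^{-k\ep}$. It follows from Corollary \ref{comp} that
\begin{align*}
\mu'(\f_k>f+3\ep)&\le\mu(\f_k\ge v_k+2\ep)\\
&\le\beta_k(\f_k>v_k)+2e^{-k\ep}\le\beta_k(\f_k>f-\ep)+3e^{-k\ep}.
\end{align*}
By Lemma \ref{meas}, the lower limit of the left hand side is at least
$\mu'(\f>f+3\ep)$.

Let $O$ be an open neighborhood of the compact set $\{\f\ge f-2\ep\}$. By Hartogs'
lemma, $\f_k\le f-\ep$ on $X\setminus O$ for $k$ large. Hence (\ref{bbw}) shows
that the upper limit of the right hand side is at most
$\MA(P(f))(\overline O)$. Shrinking $O$, we obtain
$$
\mu'(\f>f+3\ep)\le\MA(P(f))(\f\ge f-2\ep).
$$
It remains to let $\ep\to0$.
\end{proof}

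We now test $\f$ against envelopes of small perturbations of $\f$, as is done in
the variational method \cite{BBGZ}. We do not know yet that $\f$ has full mass,
so the perturbation is chosen to lie above $\f$ near its singularities.

\begin{thm}\label{lower}
We have $\MA(\f)\ge\mu'$.
\end{thm}

\begin{proof}
Let $K\subset U\subset X$, with $K$ compact and $U$ open. Choose a continuous
function $g:X\to[-1,1]$ equal to $-1$ on $K$ and to $1$ outside $U$. Fix $M>0$ and
put
$$
\f^M:=\max(\f,V_\theta-M),\qquad \eta:=g+\frac2M(V_\theta-\f^M).
$$
The function $\eta$ is defined outside the pluripolar set $\{V_\theta=-\infty\}$.
It is quasi-continuous and $-1\le\eta\le3$. For $0<\ep<M/2$, the function
$$
F_\ep:=\Big(1-\frac{2\ep}M\Big)\f^M+\frac{2\ep}MV_\theta+\ep g
$$
is upper semi-continuous on $X$, and it equals $\f^M+\ep\eta$ where $V_\theta$ is
finite. Let $f_j\in C(X)$ decrease to $F_\ep$. Then $P(f_j)$ decreases to a
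$\theta$-psh function $\p_\ep$ which satisfies
\begin{equation}\label{squeeze}
\f^M-\ep\le\p_\ep\le\f^M+3\ep .
\end{equation}
In particular $P(f_j)$, $\p_\ep$ and $\f^M$ all belong to $\mE(X,\theta)$.

Since $\f\le\f^M$, we have $\{\f\ge f_j\}\subset\{\eta\le0\}$. On the other hand
the sets $\{\f>f_j\}$ increase to $\{\f>F_\ep\}$. The latter contains
$K_M:=K\cap\{\f>V_\theta-M/2\}$, because $\f=\f^M$ and $\eta<0$ on $K_M$. So
Proposition \ref{test} and (\ref{usc}) yield
$$
\mu'(K_M)\le\limsup_j\MA(P(f_j))(\eta\le0)\le\MA(\p_\ep)(\eta\le0).
$$
By (\ref{squeeze}), $\p_\ep\to\f^M$ in capacity as $\ep\to0$. Using (\ref{usc})
again, we get $\mu'(K_M)\le\MA(\f^M)(\eta\le0)$.

If $\eta\le0$ at some point, then $g\le0$ and $V_\theta-\f^M\le M/2$ there. Thus
$\{\eta\le0\}$ is contained in $U\cap\{\f>V_\theta-M\}$, where $\MA(\f^M)$ and
$\MA(\f)$ coincide by plurifine locality. Hence $\mu'(K_M)\le\MA(\f)(U)$. As
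$M\to+\infty$, the sets $K_M$ increase to $K$ up to a pluripolar set. Therefore
$\mu'(K)\le\MA(\f)(U)$, and we conclude by the regularity of both measures.
\end{proof}

\begin{proof}[Proof of Theorem A]
The sequence $(\f_k)$ is relatively compact in $L^1(X)$. If $\f$ is a cluster
point, Theorem \ref{lower} with $\mu'=\mu$ gives $\MA(\f)\ge\mu$. The mass of
$\MA(\f)$ is at most $1$, so $\MA(\f)=\mu$ and $\f\in\mE(X,\theta)$. The
uniqueness in (\ref{MA}) implies that $\f=\f_\mu$.
\end{proof}

\section{Convergence in capacity}

From now on $L$ is ample, $\theta=\om$ is a K\"ahler form, $V:=\int_X\om^n$, and
$k$ is so large that $kL$ is very ample. All the functions $\FS(H)$ are then
smooth.

Let $\p$ be a smooth function with $\om+dd^c\p>0$. We put
\begin{equation}\label{hilb}
\|s\|^2_{G_k}:=\int_X|s|^2e^{-k\p}\MA(\p),\qquad v_k:=\FS(G_k).
\end{equation}
The asymptotic expansion of the Bergman kernel \cite{Ze} shows that
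$e^{k(v_k-\p)}\to1$ in $C^2(X)$. Hence there is $k(\p)\ge4$ such that, for
$k\ge k(\p)$,
\begin{equation}\label{tcz}
|v_k-\p|\le\frac1k,\qquad \MA(v_k)\le2e^{k(v_k-\p)}\MA(\p).
\end{equation}

We begin by estimating the effect of damping a few sections. The convexity
argument is that of \cite{Do1} and \cite[section 7]{BBGZ}.

\begin{lem}\label{damp}
Let $k\ge k(\p)$, let $(t_j)$ be a $G_k$-orthonormal basis,
$J\subset\{1,\dots,N\}$ and $S\ge0$. Put
\begin{equation}\label{aS}
a_S:=\frac1k\log\frac1N\Big(\sum_{j\notin J}|t_j|^2
+e^{-kS}\sum_{j\in J}|t_j|^2\Big).
\end{equation}
Then $a_S\le v_k$ and
$$
\int_X(v_k-a_S)\MA(a_S)\le2(n+1)S\,\frac{\#J}N .
$$
\end{lem}

\begin{proof}
Clearly $a_S\le a_0=v_k$. Let $E$ be the Aubin-Mabuchi energy, i.e.\ the primitive
of $\MA$. Then
\begin{align*}
E(v_k)-E(a_S)&=\frac1{(n+1)V}\sum_{l=0}^n\int_X(v_k-a_S)
(\om+dd^cv_k)^l\wedge(\om+dd^ca_S)^{n-l}\\
&\ge\frac1{n+1}\int_X(v_k-a_S)\MA(a_S).
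\end{align*}
The function $(x,\zeta)\mapsto a_{\operatorname{Re}\zeta}(x)$ is smooth and
$\om$-psh on $X\times\C$, so $S\mapsto E(a_S)$ is convex. By (\ref{tcz}), its
derivative at $S=0$ is
$$
-\frac1N\sum_{j\in J}\int_X|t_j|^2e^{-kv_k}\MA(v_k)\ge-2\,\frac{\#J}N .
$$
Hence $E(v_k)-E(a_S)\le2S\,\#J/N$.
\end{proof}

We will apply this lemma as follows. Let $\la_j$ be the exponents of an inner
product $H$ relative to $G_k$, let $(t_j)$ be the corresponding basis, and take
$J=\{j\,;\ \la_j\le-t\}$. Since $e^{k\FS(H)}=N^{-1}\sum_je^{k\la_j}|t_j|^2$, we have
\begin{equation}\label{above}
e^{ka_S}\le e^{k(\FS(H)+t)}+e^{k(v_k-S)} .
\end{equation}

In the next estimate it is essential that the constant does not depend on a lower
bound for $b$, nor on its energy.

\begin{lem}\label{cap}
Let $a\le b\le1$ be bounded $\om$-psh functions. Then for all $0<\ep<1$ and $M>0$,
$$
\Capa(a<b-2\ep)\le\MA(b)(b\le-M)+\frac{(M+2)^n}{\ep^{n+1}}\int_X(b-a)\MA(a).
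$$
\end{lem}

\begin{proof}
Let $\rho\in PSH(X,\om)$ with $-1\le\rho\le0$, and let $r$ be the largest
$\om$-psh function lying below $\min(\rho,b+M)$. Then $b-2\le r\le b+M$. By
\cite[Lemma 3.7]{DDL},
$$
\MA(r)\le\1_{\{r=\rho\}}\MA(\rho)+\1_{\{r=b+M\}}\MA(b)
\le\MA(\rho)+\1_{\{b\le-M\}}\MA(b).
$$
Both $\MA(r)$ and $\MA(\rho)$ are probability measures. Evaluating this inequality
on the complement of $\{a<b-2\ep\}$, we get
$$
\MA(\rho)(a<b-2\ep)\le\MA(r)(a<b-2\ep)+\MA(b)(b\le-M).
$$
Put $s=\ep/(M+2)$ and $w=(1-s)b+s(r-M)$. Then $b-\ep\le w\le b$ and
$\MA(w)\ge s^n\MA(r)$. The comparison principle yields
\begin{align*}
s^n\MA(r)(a<b-2\ep)&\le\MA(w)(a<w-\ep)\\
&\le\MA(a)(a<b-\ep)\le\frac1\ep\int_X(b-a)\MA(a).
\end{align*}
We conclude by taking the supremum over $\rho$.
\end{proof}

\begin{thm}\label{capconv}
Let $\mu$ be a non-pluripolar probability measure and $\f=\f_\mu$. Then
$\f_k\to\f$ in capacity, and $\MA(\f_k)\to\mu$ weakly.
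\end{thm}

\begin{proof}
The second statement follows from the first one and \cite[Theorem 2.3]{DDL}. By
\cite{BK} there are smooth functions $\p_i\le1/2$ decreasing to $\f$, with
$\om+dd^c\p_i>0$. Fix $0<\ep<1/3$. By Theorem A and Hartogs' lemma,
$\f_k\le\p_i+\ep$ for $k$ large. Hence
$$
\limsup_k\Capa(\f_k>\f+2\ep)\le\Capa(\p_i>\f+\ep),
$$
and the right hand side tends to $0$ as $i\to+\infty$.

For the other side, fix $i$ and define $G_k$, $v_k$ by (\ref{hilb}) with $\p=\p_i$.
Let $\la_j$ be the exponents of $H_k$ relative to $G_k$, and let
$J_k=\{j\,;\ \la_j\le-2\ep\}$. Lemma \ref{count} and Lemma \ref{meas} give
$$
\limsup_k\frac{\#J_k}{N_k}\le\limsup_k\mu(\f_k<v_k-\ep)
\le\mu(\f\le\p_i-\ep)=:\delta_i ,
$$
and $\delta_i\to0$ since $\f$ is finite $\mu$-a.e. Let $a$ be the function
(\ref{aS}) with $J=J_k$ and $S=1$, and take $k$ large. At a point where
$\f_k<\f-6\ep$ we have $\f_k<v_k-5\ep$. Then (\ref{above}) gives
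$e^{ka}\le2e^{k(v_k-3\ep)}$, so that $a<v_k-2\ep$. We apply Lemma \ref{cap} with
$b=v_k$, together with Lemma \ref{damp}. Since $v_k\to\p_i$ in $C^2(X)$, we obtain
for all $M>0$
$$
\limsup_k\Capa(\f_k<\f-6\ep)\le\MA(\p_i)(\p_i\le-M)
+\frac{2(n+1)(M+2)^n}{\ep^{n+1}}\,\delta_i .
$$
Now $\{\p_i\le-M\}\subset\{\f\le-M\}$. By (\ref{usc}) with $\eta=\max(\f+M,-1)$,
the upper limit of the right hand side as $i\to+\infty$ is at most
$\mu(\f\le-M)$. This tends to $0$ as $M\to+\infty$.
\end{proof}

\section{Convergence in weighted energy}

In this section $\mu$ is a non-pluripolar probability measure and $\f=\f_\mu$. We
use (\ref{hilb}) with $\p=0$, and we only consider levels $k\ge k(0)$, so that
$|v_k|\le1/k\le1/4$. Let $\la_{k,j}$ be the exponents of $H_k$ relative to $G_k$.
We compare the following four tails:
\begin{gather*}
A(t):=\mu(\f<-t),\qquad A_k(t):=\mu(\f_k<-t),\\
B_k(t):=\MA(\f_k)(\f_k<-t),\qquad
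m_k(t):=\frac1{N_k}\#\{j\,;\ \la_{k,j}\le-t\}.
\end{gather*}
In (\ref{t3}) we split a sublevel set in two and apply the comparison principle,
and afterwards we integrate against the weight. This device is used in \cite{GZ1}
and in \cite[section 5]{Ben} to describe the range of the Monge-Amp\`ere operator.

\begin{lem}\label{tails}
There are constants $C>0$ and $0<\alpha\le1$, depending only on $(X,\om)$, such
that for all $t\ge1$ and $0<\ep<1$,
\begin{align}
m_k(3t)&\le A_k(t)+e^{-t},\label{t1}\\
B_k(6t)&\le C\,m_k(t),\label{t2}\\
A_k(2t)&\le A(\ep t)+Ce^{-\alpha t}+2^n\ep B_k(t).\label{t3}
\end{align}
\end{lem}

\begin{proof}
Write $u=\f_k$, and recall that $u\le0$. Lemma \ref{count} gives
$m_k(3t)\le\mu(u<v_k-2t)+e^{-kt}$, which implies (\ref{t1}).

Let $a$ be the function (\ref{aS}) with $J=\{j\,;\ \la_{k,j}\le-t\}$ and $S=5t$.
Put $\tilde u=\max(u,-6t)$ and $w=(\tilde u-t)/2$. By (\ref{above}),
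$e^{ka}\le(1+e)e^{k(\tilde u+t)}$, hence $a\le\tilde u+2t$. Since $w\le-t/2$, it
follows that
$$
\{u\le-6t\}\subset\{a<w\}\subset\{a<v_k-t/4\}.
$$
The probability measures $\MA(u)$ and $\MA(\tilde u)$ coincide on the open set
$\{u>-6t\}$, so they give the same mass to its complement. Moreover
$\MA(\tilde u)\le2^n\MA(w)$. The comparison principle and Lemma \ref{damp} thus
yield
$$
2^{-n}B_k(6t)\le\MA(w)(a<w)\le\MA(a)(a<v_k-t/4)\le40(n+1)\,m_k(t).
$$
This proves (\ref{t2}).

For (\ref{t3}), observe that
$\{u<-2t\}\subset\{\f<-\ep t\}\cup\{\ep u+\ep t<\f\}$. Since $\mu=\MA(\f)$ and
$\f\le0$, the comparison principle gives
$$
A_k(2t)\le A(\ep t)+\MA(\ep u)(u<-t).
$$
Expanding $((1-\ep)\om+\ep(\om+dd^cu))^n$, we see that
$\MA(\ep u)\le\MA(0)+2^n\ep\MA(u/2)$. We have $\MA(0)(u<-t)\le Ce^{-\alpha t}$ by
the uniform exponential integrability of sup-normalized $\om$-psh functions (see
\cite{GZ2}). Finally $\{u<-t\}=\{u<(u-t)/2\}$, so
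$\MA(u/2)(u<-t)\le B_k(t)$ by the comparison principle.
\end{proof}

The following result, together with Theorem \ref{capconv}, contains Theorem B. It
also describes the range of $\MA$ on $\mE_\chi(X,\om)$ in terms of the eigenvalues
of the balanced inner products. We write $\la^-=\max(-\la,0)$.

\begin{thm}\label{energy}
Let $\chi$ be a weight. The following conditions are equivalent:
\begin{enumerate}
\item $\f\in\mE_\chi(X,\om)$;
\item $\sup_kN_k^{-1}\sum_j\chi(\la_{k,j}^-)<+\infty$;
\item $\sup_kE_\chi(\f_k)<+\infty$.
\end{enumerate}
If they hold, then $\int_X\chi(|\f_k-\f|)(\MA(\f_k)+\mu)\to0$.
\end{thm}

\begin{proof}
We integrate the inequalities of Lemma \ref{tails} against $d\chi(t)$, bounding
the tails by $1$ when $t\le1$. Note that for $c>0$,
$$
\int_0^{+\infty}B_k(ct)\,d\chi(t)=\int_X\chi(|\f_k|/c)\MA(\f_k),
$$
and similarly for the other tails. Note also that
$\int_0^{+\infty}e^{-\alpha t}d\chi(t)<+\infty$, since $\chi$ has polynomial
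growth.

$(1)\Rightarrow(2)$. Combining the three inequalities, we find a constant $C_1$,
independent of $k$ and $\ep$, such that
$$
B_k(36t)\le C_1\big(A(\ep t)+e^{-\alpha t}+\ep B_k(t)\big),\qquad\forall t\ge1 .
$$
As $\chi(36t)\le D^6\chi(t)$, it follows that
$$
D^{-6}E_\chi(\f_k)\le C_2+C_1\int_X\chi(|\f|/\ep)\,d\mu+C_1\ep E_\chi(\f_k),
$$
where $C_2$ does not depend on $k$. The integral is finite by (1) and the doubling
property, and $E_\chi(\f_k)$ is finite since $\f_k$ is smooth. Choosing $\ep$ with
$C_1\ep\le D^{-6}/2$, we see that $E_\chi(\f_k)$ is bounded. Then (\ref{t3}) shows
that
\begin{equation}\label{bound}
\sup_k\int_X\chi(|\f_k|)\big(\MA(\f_k)+\mu\big)<+\infty ,
\end{equation}
and (2) follows from (\ref{t1}).

$(2)\Rightarrow(3)$. This follows from (\ref{t2}).

$(3)\Rightarrow(1)$. Let $f\ge\f$ be continuous. By Hartogs' lemma, $\f_k\le f+1$
for $k$ large. Since $\MA(\f_k)\to\mu$, we get
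$\int\chi((-f-1)^+)d\mu\le\sup_kE_\chi(\f_k)$. We let $f$ decrease to $\f$ and use
the inequality $\chi(|\f|)\le\chi(2)+D\chi((-\f-1)^+)$.

Assume now that (1) holds, and put $\nu_k=\MA(\f_k)+\mu$. The measure
$\chi(|\f|)\mu$ is finite, so there is a concave weight $\kappa$ such that
$\kappa(|\f|)$ is integrable with respect to it. Then $\tilde\chi=\chi\kappa$ is a
weight and $\f\in\mE_{\tilde\chi}(X,\om)$, hence (\ref{bound}) holds for
$\tilde\chi$. By the comparison principle,
$$
\MA(\f_k)(\f<-2t)\le B_k(t)+\MA(\f_k)(\f<\f_k-t)\le B_k(t)+A(t),
$$
so that $\int\tilde\chi(|\f|)d\nu_k$ is bounded as well. Since
$|\f_k-\f|\le\max(|\f_k|,|\f|)$, there is a constant $C_3$ such that
$\int\tilde\chi(|\f_k-\f|)d\nu_k\le C_3$ for all $k$. Thus for $0<\delta<R$,
$$
\int_X\chi(|\f_k-\f|)\,d\nu_k\le2\chi(\delta)+\chi(R)\,\nu_k(|\f_k-\f|>\delta)
+\frac{C_3}{\kappa(R)} .
$$
It is therefore enough to prove that $\nu_k(|\f_k-\f|>\delta)\to0$. For the
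measure $\mu$ this is Lemma \ref{meas}. For $M\ge1$, the measure $\MA(\f_k)$
coincides on $\{\f_k>-M\}$ with $\MA(\max(\f_k,-M))$, which is at most
$M^n\Capa$. Hence
$$
\MA(\f_k)(|\f_k-\f|>\delta)\le M^n\Capa(|\f_k-\f|>\delta)
+\frac{E_\chi(\f_k)}{\chi(M)} ,
$$
and we conclude by Theorem \ref{capconv} and (3).
\end{proof}

\section{Generic measures}

Here we prove Theorem C. We assume that $n\ge2$ and we put $c:=1-1/n!\ge1/2$. The
construction exploits the fact that $n$ general sections of $kL$ have $Vk^n$
common zeros, while a fraction of about $1/n!$ of these zeros already determines
the others.

\begin{pro}\label{bad}
Let $\mu_0,\nu\in\mP$ be smooth positive volume forms, let
$\sigma=\mu_0/n!+c\nu$ and let $\p=\f_\sigma$. For $k$ large there is a measure
$\mu_k\in\mP$, bounded below by a positive volume form, which admits a balanced
potential $u_k$ at level $k$, in such a way that
$$
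\mu_k\to\mu_0,\qquad\MA(u_k)\to\sigma,\qquad u_k\to\p\ \text{ in }L^1(X).
$$
\end{pro}

\begin{proof}
By Yau's theorem, $\p$ is smooth and $\om+dd^c\p>0$. Define $G_k$ and $v_k$ by
(\ref{hilb}). For each $k$, choose $n$ independent sections
$s_1,\dots,s_n$ of $kL$ according to the Gaussian measure of $G_k$. Let $W_k$ be
their span and $\Gamma_k$ their common zero set. Almost surely, the following
properties hold.
\begin{itemize}
\item[(i)] The divisors of $s_1,\dots,s_n$ meet transversally at $d_k=Vk^n$ points,
and any $N_k-n$ of these points impose independent conditions on $H^0(X,kL)$.
\item[(ii)] $k^{-1}[s_1=0]\to\om+dd^c\p$ and
$d_k^{-1}\sum_{x\in\Gamma_k}\delta_x\to\sigma$.
\end{itemize}
Indeed, $n-1$ general hyperplanes cut $X\subset\mathbb P^{N_k-1}$ along a smooth
irreducible non-degenerate curve in $\mathbb P^{N_k-n}$, and (i) is the general
position theorem for this curve \cite[Chapter III, \S1]{ACGH}. Property (ii) is
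the equidistribution of random zeros \cite{SZ1}, \cite{DS}, \cite{SZ2}. We fix
such a choice of sections.

There are subsets $\Gamma_k'\subset\Gamma_k$ with $N_k-n$ elements such that
\begin{equation}\label{sub}
\frac1{N_k}\sum_{x\in\Gamma_k'}\delta_x\longrightarrow\mu_0 .
\end{equation}
To see this, divide $X$ into finitely many small cells $Q$ of positive volume
whose boundaries have zero volume. We have $N_k/d_k\to1/n!$ and
$\#(\Gamma_k\cap Q)/d_k\to\sigma(Q)>\mu_0(Q)/n!$. So for $k$ large we can select
$(N_k-n)\mu_0(Q)+O(1)$ points in each cell, with total number $N_k-n$. A diagonal
argument gives (\ref{sub}).

Fix $k$ and consider, for $\tau>0$, the inner product
$$
\|s\|^2_{H^\tau}:=\|s\|_{G_k}^2+\tau\sum_{x\in\Gamma_k'}|s(x)|^2 .
$$
Put $u^\tau=\FS(H^\tau)$. Then $H^\tau$ is balanced for the measure
$$
\mu^\tau:=e^{ku^\tau}\Big(e^{-k\p}\sigma+\tau\sum_{x\in\Gamma_k'}\delta_x\Big),
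$$
which has mass $1$, as one sees by summing over an $H^\tau$-orthonormal basis. By
(i), for each $x\in\Gamma_k'$ there is a section $\ell_x$ with $|\ell_x(x)|=1$
which vanishes at the other points of $\Gamma_k'$. Hence
$$
\mu^\tau(\{x\})=\frac\tau{N_k}\sup_{s\ne0}\frac{|s(x)|^2}{\|s\|^2_{H^\tau}}
\ge\frac1{N_k}\,\frac{\tau}{\|\ell_x\|^2_{G_k}+\tau},
$$
and so, for $\tau$ large,
\begin{equation}\label{atoms}
\mu^\tau\ge\frac1{N_k+1}\sum_{x\in\Gamma_k'}\delta_x .
\end{equation}

Diagonalize the form $\sum_{x\in\Gamma'_k}|s(x)|^2$ in a $G_k$-orthonormal basis
$(t_j)$, with eigenvalues $\gamma_j\ge0$. By (i) its kernel is $W_k$. So we may
assume that $t_1,\dots,t_n$ span $W_k$ and that $t_1$ is a multiple of $s_1$. As
$\tau\to+\infty$,
$$
u^\tau=\frac1k\log\Big(\frac1{N_k}\sum_j\frac{|t_j|^2}{1+\tau\gamma_j}\Big)
\ \searrow\ w_k:=\frac1k\log\Big(\frac1{N_k}\sum_{j=1}^n|t_j|^2\Big).
$$
The function $w_k$ is smooth outside $\Gamma_k$. Near a point of $\Gamma_k$, we
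have $\om+dd^cw_k=k^{-1}dd^c\log|z|^2$ in suitable local coordinates. The
Monge-Amp\`ere operator is continuous along sequences decreasing to a function
with isolated singularities \cite{Dem}. So $\MA(u^\tau)$ converges to a probability
measure with mass $1/d_k$ at each point of $\Gamma_k$, that is
\begin{equation}\label{points}
\MA(u^\tau)\longrightarrow\frac1{d_k}\sum_{x\in\Gamma_k}\delta_x .
\end{equation}

We claim that $w_k\to\p$ in $L^1(X)$. Put $l_k=k^{-1}\log|t_1|^2$. Then
$$
l_k-\frac{\log N_k}k\le w_k\le v_k .
$$
We have $\sup_X(l_k-\p)\ge0$ because $\|t_1\|_{G_k}=1$. Together with (\ref{tcz}),
this shows that $\sup_X(l_k-\p)\to0$. By (ii), any cluster point of $(l_k)$ differs
from $\p$ by a constant, which is zero by Hartogs' lemma. Thus $l_k\to\p$, and the
claim follows.

It remains to take $\mu_k=\mu^{\tau_k}$ and
$u_k=u^{\tau_k}-\sup_Xu^{\tau_k}$, with $\tau_k$ increasing fast enough. Then
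$\mu_k\to\mu_0$ by (\ref{sub}) and (\ref{atoms}), and $\MA(u_k)\to\sigma$ by (ii)
and (\ref{points}). Finally $u^{\tau_k}\to\p$ in $L^1(X)$, hence
$\sup_Xu^{\tau_k}\to0$ and $u_k\to\p$.
\end{proof}

Given a smooth positive volume form $\nu\in\mP$, let $\mK_\nu$ be the closure in
$L^1(X)$ of the set of smooth $\om$-psh functions $\p$ with $\sup_X\p=0$ and
$\MA(\p)\ge c\nu$. We will need the following standard fact.

\begin{lem}\label{closed}
Every $u\in\mK_\nu$ satisfies $\MA(u)\ge c\nu$.
\end{lem}

\begin{proof}
Let $\p_l\to u$ be as in the definition. The bounded functions
$u_j=(\sup_{l\ge j}\p_l)^*$ decrease to $u$. They satisfy $\MA(u_j)\ge c\nu$, since
for bounded functions this inequality is stable under maxima and monotone limits
\cite{BT}. Hence $\MA(\max(u_j,-M))\ge c\1_{\{u>-M\}}\nu$ for all $M>0$. We let
$j\to+\infty$, restrict to $\{u>-M\}$, and let $M\to+\infty$.
\end{proof}

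\begin{proof}[Proof of Theorem C]
Let $d$ be a distance defining the topology of $\mP$. Recall that the smooth
positive volume forms are dense in $\mP$.

For $k,m\ge1$, consider the set of $\mu\in\mP$ such that $\mu(s=0)\ge1/m$ for some
nonzero $s\in H^0(X,kL)$. It is closed, by compactness of the unit sphere of
$H^0(X,kL)$, and it contains no volume form. So the measures vanishing on proper
analytic subsets form a dense $G_\delta$ subset $\mP_0$ of $\mP$.

Given a smooth positive volume form $\nu\in\mP$ and $m\ge1$, let $O_{\nu,m}$ be
the interior of the set of $\mu\in\mP$ with the following property: for some
$k\ge m$, the measure $\mu$ admits balanced potentials at level $k$, and each of
them, say $u$, satisfies
\begin{equation}\label{open}
d\big(\MA(u),\mu/n!+c\nu\big)<\frac1m,\qquad
\operatorname{dist}_{L^1}(u,\mK_\nu)<\frac1m .
\end{equation}

We claim that $O_{\nu,m}$ is dense. Take $\mu_0$, $\mu_k$ and $u_k$ as in
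Proposition \ref{bad}. Since $\p\in\mK_\nu$, the pair $(\mu_k,u_k)$ satisfies
(\ref{open}) for $k$ large. Fix such a $k$. By Lemma \ref{exist}, $F_{\mu_k}$ has a
unique minimizer $H^*$ in $\{\det(H/H^{\rm ref})=1\}$. Let $B$ be a small closed
geodesic ball centered at $H^*$ in this space. Since $kL$ has no base points,
$F_\mu\to F_{\mu_k}$ uniformly on $B$ as $\mu\to\mu_k$. So for $\mu$ close to
$\mu_k$ we have $\min_{\partial B}F_\mu>F_\mu(H^*)$. By convexity, $F_\mu$ then has
minimizers and they all lie in $B$. Now $\FS(H)$ and $\MA(\FS(H))$ depend
continuously on $H$. Taking $B$ small enough, we see that $\mu_k\in O_{\nu,m}$.
Since $\mu_k\to\mu_0$, the claim is proved.

Choose disjoint non-empty open sets $U_1,U_2,U_3\subset X$. Let $\mathcal D$ be a
countable dense subset of $\mP$, made of smooth positive volume forms, which
contains elements $\nu_1,\nu_2,\nu_3$ with $\nu_i(U_i)>2/3$. By Baire's theorem,
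$$
\mP_0\cap\bigcap_{\nu\in\mathcal D}\ \bigcap_{m\ge1}O_{\nu,m}
$$
is a dense $G_\delta$ subset of $\mP$. Let $\mu$ belong to it. Then
$\mu/n!+c\nu$ is a cluster point of $(\MA(\f_k))$ for all $\nu\in\mathcal D$. The
same holds for all $\nu\in\mP$, because the set of cluster points is closed.

Assume finally that $(\f_k)$ converges in $L^1(X)$ to some $\f\in PSH(X,\om)$. Then
$\f\in\mK_{\nu_i}$ for $i=1,2,3$, and Lemma \ref{closed} yields
$$
1\ge\sum_{i=1}^3\MA(\f)(U_i)\ge c\sum_{i=1}^3\nu_i(U_i)>2c\ge1,
$$
which is impossible.
\end{proof}

\end{document}
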